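\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\bdim}{\mathbf{dim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf The vanishing of $\Ext^i(M,A)$ over short local algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
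Abstract: Let $A$ be a local artin algebra with radical $J$ such that $J^3=0$ and $A$ is not self-injective. Put $e=|J/J^2|$ and $a=|J^2|$. For split algebras, Ringel and Zhang proved that $a=e-1$ as soon as a non-projective module $M$ satisfies $\Ext^i(M,A)=0$ for $i=1,2,3,4$. We show that vanishing in any two non-adjacent degrees $i\ge2$ suffices, and that this is the exact condition. Namely, for every pair with $2\le a\le e-2$ and every field there is a commutative algebra with these invariants over which every subset of $\{1,n,n+1\}$, for every $n$, is the set of degrees in which $\Ext^i(M,A)$ vanishes for some $M$. The case $n=2$ answers a question of Ringel and Zhang on $3$-torsionfree modules. We also characterize the split algebras which allow vanishing in a given degree $n\ge3$, or in two given adjacent degrees $\ge 2$. For $a=e-1$ we determine the finite and the cofinite sets of degrees which can occur.

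\smallskip
2020 Math Subject classification. Primary 16G10, Secondary 13D07, 16E30, 16E65.
\end{quote}

\section{Introduction}

\subsection{The algebras and their modules}

Throughout, $A$ is a local artin algebra with radical $J$ which is \emph{short}, that is, $J^3=0$. Modules are finitely generated left modules, $|M|$ is the length of $M$, and $S=A/J$. We put $e=|J/J^2|$ and $a=|J^2|$; the pair $(e,a)$ is the \emph{Hilbert type} of $A$. We call $A$ \emph{split} if it is a finite-dimensional algebra over a field $k$ with $A/J=k$. This is the setting of Ringel and Zhang \cite{RZ}, whose notation we use.

We write $t(M)=|M/JM|$ and $\beta_i(M)=t(\Omega^iM)$, where $\Omega M$ is the kernel of a projective cover of $M$. If $J^2M=0$, then $\bdim M=(t(M),|JM|)$. Further, $M^*=\Hom(M,A)$, and $\mho M$ is the cokernel of a minimal left $\add A$-approximation of $M$. Our subject is the \emph{vanishing set}
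\[
Z(M)=\{\,i\ge1\mid \Ext^i(M,A)=0\,\}.
\]
A module $X$ is \emph{$n$-torsionfree} if $1,\dots,n$ lie in the vanishing set of its transpose $\Tr X$. If $1,\dots,n\in Z(M)$, then $\Omega^nM$ is $n$-torsionfree. In the language of \cite[Section 2]{RZ}, a non-projective $M$ of this kind exists iff there is an $\mho$-path of length $n$.

\subsection{Earlier results}

Let $A$ be not self-injective and $M$ not projective. If $M$ is Gorenstein-projective, then $a=e-1$. For commutative rings this goes back to Yoshino \cite{Y}, see also Christensen--Veliche \cite{CV}. Huneke, \c Sega and Vraciu \cite[Proposition 2.9]{HSV} reached this conclusion for commutative $A$ when $J^2M=0$ and $Z(M)$ contains three consecutive integers $\ge2$.

For split algebras which need not be commutative, Ringel and Zhang \cite[Theorems 1.1 and 1.2]{RZ} proved the following. If $1,2\in Z(M)$, then $2\le a\le e-1$. If $1,2,3,4\in Z(M)$, then $a=e-1$, and $\Omega M,\dots,\Omega^4M$ have a common dimension vector $(t,at)$. They found a module with $1,2,3\in Z(M)$ for the Hilbert type $(6,2)$, and left open whether there is one for every type with $2\le a\le e-2$, see \cite[Section 1.8]{RZ}.

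\subsection{Two degrees suffice}

\begin{theorem}\label{T1}
Let $A$ be a short local algebra which is not self-injective, and $M$ a non-projective module. Assume that
\[
\Ext^m(M,A)=0=\Ext^n(M,A)\qquad\text{for some } m\ge2 \text{ and } n\ge m+2 .
\]
Then $2\le a=e-1$, and $\bdim\Omega^iM=(t,at)$ for $m-1\le i\le n$, where $t=\beta_m(M)$. If $n=m+2$, then also $\Ext^{m+1}(M,A)=0$.
\end{theorem}

For $m=2$ and $n=4$, this gives the conclusion of \cite[Theorem 1.2]{RZ} from two of its four vanishing conditions.

\subsection{The possible vanishing sets}

The hypothesis of Theorem \ref{T1} cannot be weakened for any Hilbert type with $2\le a\le e-2$. Call a set $Z$ of positive integers \emph{admissible} for $(e,a)$ if it satisfies the relevant one of the following conditions.
\begin{center}
\begin{tabular}{ll}
$a\le1$ or $a\ge e$: & $Z\subseteq\{1\}$.\\
$2\le a\le e-2$: & $Z\subseteq\{1,n,n+1\}$ for some $n\ge2$.\\
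$2\le a=e-1$: & if $i\ge3$ and $i-1,\,i+1\in Z$, then $i\in Z$.
\end{tabular}
\end{center}

\begin{theorem}\label{T2}
{\rm(a)} If $A$ is a short local algebra which is not self-injective, then the vanishing set of any non-projective module is admissible for the Hilbert type of $A$.

{\rm(b)} Let $2\le a\le e-2$. Over every field there is a commutative split algebra of Hilbert type $(e,a)$ over which every admissible set is the vanishing set of a non-projective module.

{\rm(c)} Let $2\le a=e-1$. Over every field with an element of infinite multiplicative order there is a split algebra of Hilbert type $(e,a)$ over which every finite or cofinite admissible set is the vanishing set of a non-projective module.
\end{theorem}

For $a\le1$ or $a\ge e$, the two admissible sets are $Z(S)$ and $Z(\mho S)$. The set $\{1,2,3\}$ in (b) settles the question from \cite[Section 1.8]{RZ}.

\begin{corollary}
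For every pair with $2\le a\le e-2$, and over every field, there is a commutative short local algebra of Hilbert type $(e,a)$ with a non-projective $3$-torsionfree module.
\end{corollary}

If the field has at least $e$ elements, Proposition \ref{explicit} gives such a module by an explicit matrix, with the smallest possible dimension vector.

\subsection{The algebras which allow vanishing}

Now fix a split algebra $A$ which is not self-injective. A non-projective module can have a vanishing degree $\ge2$ only if $J^2=\soc{}_AA$ and $a\ge2$, see Lemma \ref{main}. In this case the first syzygy of the injective right module $\Hom_k(A,k)$ is given by a Kronecker module $U=(U_0,U_1)$ of dimension vector $(e(a-1),a^2-1)$. Define the slope of a Kronecker module $(K_0,K_1)$ as $\dim K_1/\dim K_0$. Over the algebraic closure of $k$, let $\mu^-$ be the smallest slope of a submodule of $U$, and $\mu^+$ the largest slope of a factor module (see Section 4). The equality $\mu^-=\mu^+$ says that $U$ is semistable in the sense of King \cite{K}.

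\begin{theorem}\label{T3}
Let $A$ be a split short local algebra with $J^2=\soc{}_AA$ and $a\ge2$.

{\rm(a)} Let $n\ge3$. There is a non-projective module $M$ with $n\in Z(M)$ iff $\mu^->0$ and $\mu^++a/\mu^-\le e$.

{\rm(b)} Let $n\ge2$. There is a non-projective module $M$ with $n,n+1\in Z(M)$ iff $\mu^-=\mu^+$ and $a\le e-1$.
\end{theorem}

Neither condition depends on $n$. By \eqref{toggle} below, (b) also characterizes the algebras with an $\mho$-path of length $3$. An earlier result on individual algebras is due to Ringel \cite{R}, who determined the algebras of Hilbert type $(3,2)$ over an algebraically closed field with an $\mho$-path of length $2$.

\subsection{Summary}

Among the algebras which are not self-injective, vanishing in a set $I$ of degrees forces $a=e-1$ iff $I$ is contained in no set $\{1,n,n+1\}$. For each Hilbert type with $a\ne e-1$ the list of vanishing sets is complete. For $a=e-1$ we do not decide which admissible sets occur that are infinite and have infinite complement.

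\subsection{Outline of the paper}

Section 2 proves Theorems \ref{T1} and \ref{T2}(a) by counting lengths. Section 3 expresses the groups $\Ext^i(M,A)$ along a linear resolution in terms of $U$. Sections 4 and 5 construct such resolutions from general matrices and prove Theorem \ref{T3}. The one substantial result which we quote is Theorem \ref{nc}. Parts (b) and (c) of Theorem \ref{T2} are proved in Sections 6 and 7. Section 8 uses the same matrix calculus to answer Question 9.4 of \cite{RZ} on exact complexes.

\section{Betti numbers and the proof of Theorem \ref{T1}}

\subsection{Preliminaries}

In this section $A$ is not self-injective, and it need not be split. For a module $X$ of finite length over the centre of $A$, let $|X|$ be its length divided by that of $S$. For left and for right $A$-modules this is the usual length, and $|\Hom(S,S)|=1$. We put
\[
\rho=\frac{a+1}{e}.
\]

We have $\Ext^1(S,A)\ne0$. The socle of ${}_AA$ is not simple, because the injective envelope of $S$ has length $|A|$. If $M$ is not projective, then each $\Omega^iM$ with $i\ge1$ is a non-zero submodule of the radical of a free module. It is not projective, since its Loewy length is too small. The module $\mho\Omega M$ is then not projective either, and dimension shift gives
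\begin{equation}\label{toggle}
Z(\mho\Omega M)=Z(M)\cup\{1\},\qquad Z(\Omega M)=\{\,i\ge1\mid i+1\in Z(M)\,\}.
\end{equation}
A simple submodule which is not contained in the radical is a direct summand. Hence, for a free module $P$,
\begin{equation}\label{bip}
\text{if } J^2P\subseteq X\subseteq JP \text{ and $S$ is not a direct summand of $X$, then } JX=J^2P .
\end{equation}

\subsection{A single vanishing group}

\begin{lemma}\label{dual}
Let $a\ge1$ and let $N$ be a submodule of the radical of a free module. Then $|N^*|\ge a\,t(N)+|JN|/a$.
\end{lemma}

\begin{proof}
The submodule $\Hom(N,J^2)$ of $N^*$ has length $a\,t(N)$, and its elements vanish on $JN$. The factor module is generated by $l=|N^*|-a\,t(N)$ maps $f_1,\dots,f_l$. Since $N$ embeds in a free module, $(f_1,\dots,f_l)$ is injective on $JN$. Each $f_j$ maps $N$ into $J$, as $J^2N=0\ne J^2$. So $JN$ embeds in $(J^2)^l$, and $|JN|\le al$.
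\end{proof}

The first two steps of the next proof follow arguments from \cite[Sections 3 and 4]{RZ}. For commutative rings, the comparison of quotients of Betti numbers with $\rho$ occurs in \cite[1.4 and 2.8]{HSV}.

\begin{lemma}\label{main}
Let $N\ne0$ be a submodule of the radical of a free module, with $\Ext^1(N,A)=0$. Let $P\to N$ be a projective cover with kernel $X$, and put $t=t(N)$, $t'=t(X)$. Then
\[
JX=J^2P,\qquad |JN|=et-t',\qquad J^2=\soc{}_AA,\qquad a\ge2,\qquad \rho\le t'/t\le 1/\rho .
\]
\end{lemma}

\begin{proof}
(1) Since $N$ is not semisimple, $J^2\ne0$. We have $J^2P\subseteq X\subseteq JP$. The inclusion $X\to P$ is a left $\add A$-approximation, so $\mho X$ is a direct summand of $N$. Suppose that $S$ is a direct summand of $X$. Then $J^2\mho S=0$. So in the approximation sequence $0\to S\to A^l\to\mho S\to0$ the image of $S$ contains $(J^2)^l$. Hence $l=1$ and this image is $J^2$. Every map $S\to A$ factors through the approximation, so $\soc{}_AA=J^2$ is simple, a contradiction. Now \eqref{bip} gives $JX=J^2P$, and therefore $|JN|=|JP/X|=et-t'$.

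(2) The sequence $0\to N^*\to P^*\to X^*\to0$ is exact. Let $g\in P^*$. If $g$ is surjective, then $g(JX)=J^2\ne0$, so $g(X)$ is not semisimple. Otherwise $g(P)\subseteq J$ and $g(X)\subseteq J^2$. Every simple left ideal has the form $g(X)$. Thus $\soc{}_AA=J^2$, and $a\ge2$. We also see that $\Hom(P,J)$ is the preimage of $\Hom(X,J^2)$ in $P^*$. Consequently
\[
|X^*|=t+at'.
\]

(3) By Lemma \ref{dual},
\[
(1+e+a)t=|N^*|+|X^*|\ge at+\frac{et-t'}{a}+t+at' .
\]
This says $e(a-1)t\ge(a^2-1)t'$, that is, $t'/t\le1/\rho$.

(4) There is an exact sequence $0\to S^{et'-at}\to(A/J^2)^{t'}\to X\to0$. As $(A/J^2)^*\cong J$ and $S^*\cong J^2$, we get
\[
t+at'=|X^*|\ge(e+a)t'-a(et'-at).
\]
This says $e(a-1)t'\ge(a^2-1)t$, that is, $t'/t\ge\rho$.
\end{proof}

\subsection{Quotients of Betti numbers}

Let $M$ be a non-projective module with minimal projective resolution $P_\bullet$. Put $\beta_i=\beta_i(M)$, and $r_i=r_i(M)=\beta_i/\beta_{i-1}$ for $i\ge1$. For $i\ge1$, the module $\Omega^{i+1}M/J^2P_i$ is semisimple of length $e\beta_i-|J\Omega^iM|$, and $J\Omega^iM\subseteq J^2P_{i-1}$. This yields the familiar estimate (see \cite{L} and \cite[Lemma 5.4]{RZ})
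\begin{equation}\label{lescot}
\beta_{i+1}\ge e\beta_i-|J\Omega^iM|\ge e\beta_i-a\beta_{i-1}.
\end{equation}
So $r_{i+1}\ge f(r_i)$, where $f(r)=e-a/r$. For $a\ge1$ the function $f$ is strictly increasing on the positive numbers, and $f(\rho)=1/\rho$.

\begin{proposition}\label{cross}
If $n\in Z(M)$ and $n\ge2$, then $2\le a\le e-1$ and
\[
r_{n-1}\le\rho\le r_n\le1/\rho .
\]
\end{proposition}

\begin{proof}
Lemma \ref{main} for $N=\Omega^{n-1}M$ gives $a\ge2$ and $\rho\le r_n\le1/\rho$. Hence $\rho\le1$. Finally, $f(r_{n-1})\le r_n\le f(\rho)$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}(a)}

Let $m,n$ be as in Theorem \ref{T1}. By Proposition \ref{cross} we have $a\ge2$, $\rho\le1$ and $r_m\ge\rho$. If $r_i\ge\rho$, then $r_{i+1}\ge1/\rho\ge\rho$. So $r_i\ge1/\rho$ for all $i>m$. Since $n-1>m$, we obtain $1/\rho\le r_{n-1}\le\rho$. Thus $\rho=1$, that is, $a=e-1$.

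Now $f(1)=1$, so $r_i>1$ implies $r_{i+1}>1$. As $r_i\ge1$ for $i\ge m$ and $r_n\le1$, it follows that $\beta_{m-1}=\dots=\beta_n=t$. For $m\le i<n$, both inequalities in \eqref{lescot} are then equalities, so $|J\Omega^iM|=at$. For $i=m-1$ and $i=n$, the same follows from Lemma \ref{main}, applied to $\Omega^{m-1}M$ and to $\Omega^{n-1}M$.

For $m-1\le i\le n$ put $h_i=|(\Omega^iM)^*|-et$. By Lemma \ref{dual}, $h_i\ge0$. We have $|A|=2e$, so the exact sequence
\[
0\to(\Omega^{i-1}M)^*\to P_{i-1}^*\to(\Omega^iM)^*\to\Ext^i(M,A)\to0
\]
shows that $|\Ext^i(M,A)|=h_{i-1}+h_i$ for $m\le i\le n$. If $n=m+2$, then $h_m=h_{m+1}=0$, and so $\Ext^{m+1}(M,A)=0$. This proves Theorem \ref{T1}. Together with Proposition \ref{cross} it gives Theorem \ref{T2}(a). \qed

\section{Linear matrices}

From now on $A$ is split. Write $A=k\oplus V\oplus W$, where $W=J^2$ and $J=V\oplus W$. Dimensions are taken over $k$, and $D=\Hom_k(-,k)$.

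\subsection{Chains}

A \emph{linear matrix} is a matrix $d\in V^{p\times q}$, and its \emph{ratio} is $p/q$. It defines a map $A^p\to A^q$, $v\mapsto vd$, of row vectors, whose cokernel is denoted by $M(d)$. The $A$-dual map is $v\mapsto dv$ on column vectors. These maps restrict to
\[
L(d)\colon V^p\to W^q,\quad v\mapsto vd,\qquad\qquad R(d)\colon V^q\to W^p,\quad v\mapsto dv .
\]
Let $\col d\subseteq V^p$ be the $k$-span of the columns of $d$. Independence of rows always means linear independence over $k$. A \emph{successor} of $d$ is a linear matrix whose rows form a basis of $\Ker L(d)$.

The image of $d$ is the direct sum of its row space and $\im L(d)$. If the rows are independent, the kernel of $d$ is $\Ker L(d)\oplus W^p$.

A \emph{chain} is a sequence $d_1,\dots,d_n$ of non-zero linear matrices such that $d_1$ has independent rows, all $L(d_i)$ are surjective, and $d_{i+1}$ is a successor of $d_i$ for $i<n$. By the description of images and kernels, a chain is the beginning of a minimal projective resolution of the non-projective module $M=M(d_1)$. For $1\le i\le n$ we have $\Omega^{i-1}M\cong M(d_i)$, and $r_i(M)$ is the ratio of $d_i$.

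\begin{lemma}\label{ext}
If $d$ has independent rows and $c$ is a successor of $d$, then
\[
\Ext^1(M(d),A)\cong\Cok R(d)\oplus\bigl(\Ker R(c)/\col d\bigr)
\]
as vector spaces.
\end{lemma}

\begin{proof}
The maps $\im d\to A$ correspond to the columns in $A^p$ which are annihilated by $\Ker d$, that is, by the rows in $W^p$ and the rows of $c$. These columns form $\Ker R(c)\oplus W^p$. The maps which extend to $A^q$ correspond to $dA^q=\col d\oplus\im R(d)$.
\end{proof}

\subsection{The Kronecker module $U$}

Until the end of Section 5 we assume that $W=\soc{}_AA$ and $a\ge2$. In particular, $A$ is not self-injective. Consider
\[
\tau\colon DW\otimes V\to DV,\quad \tau(\xi\otimes u)(v)=\xi(uv),\qquad
\varepsilon\colon DW\otimes W\to k,\quad\varepsilon(\xi\otimes w)=\xi(w).
\]
Both maps are surjective. For $\tau$, this holds because $Vv\ne0$ for all non-zero $v\in V$. Let $U_0=\Ker\tau$ and $U_1=\Ker\varepsilon$. Then
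\[
\dim U_0=e(a-1),\qquad \dim U_1=a^2-1=\rho\dim U_0 .
\]
With $(\xi\otimes u)v=\xi\otimes uv$ we have $U_0V\subseteq U_1$. The right module $U_0\oplus U_1$ is the kernel of the projective cover $DW\otimes A\to DA$. For commutative rings this syzygy is a main tool in \cite{HSV} and \cite{CV}. Right multiplication by $d\in V^{p\times q}$ gives a linear map $U(d)\colon U_0^p\to U_1^q$.

\begin{lemma}\label{snake}
If $L(d)$ is surjective and $c$ is a successor of $d$, then
\[
\dim\Cok R(c)=\dim\Ker U(d),\qquad \dim\bigl(\Ker R(c)/\col d\bigr)=\dim\Cok U(d).
\]
\end{lemma}

\begin{proof}
Let $c\in V^{l\times p}$ and $d\in V^{p\times q}$. Consider the diagram
\[
\begin{CD}
0@>>>(DW)^l@>c>>(DW\otimes V)^p@>d>>(DW\otimes W)^q@>>>0\\
@.@|@VV\tau V@VV\varepsilon V\\
0@>>>(DW)^l@>>>(DV)^p@>>>k^q@>>>0 .
\end{CD}
\]
The upper row is obtained by tensoring $0\to k^l\to V^p\to W^q\to0$ with $DW$, so it is exact. The lower row is the $k$-dual of the complex $k^q\xrightarrow{d}V^p\xrightarrow{R(c)}W^l$ of column vectors. The squares commute by the definition of $\tau$ and $\varepsilon$. The vertical maps are surjective, and their kernels form the complex $0\to U_0^p\to U_1^q$ with differential $U(d)$. By the long exact sequence, the homology of the lower row is $\Ker U(d)$ at $(DW)^l$ and $\Cok U(d)$ at $(DV)^p$.
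\end{proof}

Lemmas \ref{ext} and \ref{snake} give at once:

\begin{proposition}\label{formula}
Let $d_1,\dots,d_n$ be a chain and $M=M(d_1)$. Then
\begin{align*}
\dim\Ext^1(M,A)&=\dim\Cok R(d_1)+\dim\Cok U(d_1),\\
\dim\Ext^i(M,A)&=\dim\Ker U(d_{i-1})+\dim\Cok U(d_i)\qquad(2\le i\le n).
\end{align*}
\end{proposition}

\section{Slopes}

In this section $k$ is algebraically closed.

\subsection{Maps given by general matrices}

A \emph{Kronecker module} $K$ is a pair $(K_0,K_1)$ of finite-dimensional spaces with a bilinear map $K_0\times V\to K_1$; we assume $K_0\ne0$. A matrix $d\in V^{p\times q}$ defines $K(d)\colon K_0^p\to K_1^q$. Our two examples are $U$ and $J=(V,W)$, where $J(d)=L(d)$. With $E$ ranging over the subspaces of $K_0$, put
\begin{align*}
\mu^-(K)&=\max\{\,r\mid \dim EV\ge r\dim E\text{ for all }E\,\},\\
\mu^+(K)&=\min\{\,r\mid \dim K_1/EV\le r\dim K_0/E\text{ for all }E\,\},
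\end{align*}
where $\min\emptyset=\infty$. Write $\mu^\pm=\mu^\pm(U)$. Taking $E=U_0$ and $E=0$ shows that $\mu^-\le\rho\le\mu^+$. For $K=U$ and $r=\rho$ the two conditions on $E$ are equivalent. So each of the equalities $\mu^-=\rho$ and $\mu^+=\rho$ is equivalent to $\mu^-=\mu^+$.

We use the following description of the non-commutative rank of a space of matrices.

\begin{theorem}[\cite{IQS}]\label{nc}
Let $F,F'$ be finite-dimensional vector spaces over an infinite field, and $\mathcal B$ a subspace of $\Hom(F,F')$. Let $\delta$ be the maximum of $\dim G-\dim\mathcal BG$ over the subspaces $G\subseteq F$. Then for some $m\ge1$ there is an $m\times m$ matrix with entries in $\mathcal B$ such that the corresponding map $F^m\to(F')^m$ has a kernel of dimension $m\delta$.
\end{theorem}

In \cite{IQS} the spaces $F,F'$ have the same dimension. The general case follows by adding zero rows or zero columns.

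\begin{lemma}\label{general}
Let $r$ be a positive rational number.

{\rm(a)} If $K(d)$ is injective for some $d$ of ratio $r$, then $r\le\mu^-(K)$. If it is surjective for some $d$ of ratio $r$, then $r\ge\mu^+(K)$.

{\rm(b)} If $r\le\mu^-(K)$, then for all sufficiently divisible $q$ the matrices $d\in V^{rq\times q}$ with $K(d)$ injective form a non-empty open set. If $r\ge\mu^+(K)$, the same holds for surjectivity.
\end{lemma}

\begin{proof}
(a) The map $K(d)$ induces maps $E^p\to(EV)^q$ and $(K_0/E)^p\to(K_1/EV)^q$.

(b) Write $r=p/q$, and apply Theorem \ref{nc} to $\mathcal B=\{K(d)\mid d\in V^{p\times q}\}$. Given $G\subseteq K_0^p$, let $E$ be the sum of its coordinate projections. Then $G\subseteq E^p$ and $\mathcal BG=(EV)^q$. Hence
\[
\delta=\max_E\,(p\dim E-q\dim EV).
\]
We obtain $d\in V^{mp\times mq}$ with $\dim\Ker K(d)=m\delta$. If $r\le\mu^-(K)$, then $\delta=0$ and $K(d)$ is injective. If $r\ge\mu^+(K)$, then $\delta\le p\dim K_0-q\dim K_1$, and $K(d)$ is surjective. Block diagonal sums give all multiples of this size, and maximal rank is an open condition.
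\end{proof}

\subsection{The slopes of the radical}

\begin{lemma}\label{radical}
If $\mu^-\ge a/e$, then $\mu^+(J)\le a/e$.
\end{lemma}

\begin{proof}
Let $E\subseteq V$. We claim that $\dim EV\ge\frac ae\dim E$. This is clear if $EV=W$. Otherwise the annihilator $Y\subseteq DW$ of $EV$ is non-zero. We have $Y\otimes E\subseteq U_0$ and $(Y\otimes E)V=Y\otimes EV$, so $\dim EV\ge\mu^-\dim E$. The claim follows, and it is equivalent to $\dim W/EV\le\frac ae\dim V/E$.
\end{proof}

\section{Long chains and the proof of Theorem \ref{T3}}

\subsection{Construction of chains}

In this subsection $k$ is still algebraically closed. The point is that, as long as $U(d)$ is injective, the successors of general matrices are again general.

\begin{lemma}\label{open}
Let $l=ep-aq>0$. Let $\mathcal D\subseteq V^{p\times q}$ be a non-empty open set such that $L(d)$ is surjective and $U(d)$ is injective for all $d\in\mathcal D$. Then the successors of the elements of $\mathcal D$ form a non-empty open subset of $V^{l\times p}$.
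\end{lemma}

\begin{proof}
Let $\mathcal C\subseteq V^{l\times p}$ be the open set of all $c$ with $R(c)$ surjective. By Lemma \ref{snake} it contains all the successors in question. The pairs $(c,d)\in\mathcal C\times V^{p\times q}$ with $cd=0$ form a vector bundle over $\mathcal C$ with fibres $(\Ker R(c))^q$. Consider the open subset of this bundle where $d\in\mathcal D$ and $c$ has independent rows. Since $\dim\Ker L(d)=l$, it consists precisely of the pairs where $d\in\mathcal D$ and $c$ is a successor of $d$. Its image in $\mathcal C$ is open, because the projection of a vector bundle is an open map.
\end{proof}

\begin{proposition}\label{chain}
Assume that $\mu^->0$. Let $r$ be a rational number with $\mu^+\le r\le e-a/\mu^-$, and let $n\ge2$. There is a chain $d_1,\dots,d_n$ such that $d_n$ has ratio $r$, the maps $U(d_i)$ with $i<n$ are injective, and $U(d_n)$ is surjective.
\end{proposition}

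\begin{proof}
Put $r_n=r$ and $r_i=a/(e-r_{i+1})$ for $i=n-1,\dots,1$. We have $0<r<e$ and $r_{n-1}\le\mu^-\le\mu^+\le r_n$. The function $s\mapsto a/(e-s)$ is strictly increasing on $[0,e)$. So descending induction gives
\[
a/e<r_1\le\dots\le r_{n-1}\le\mu^-\le\mu^+\le r_n<e .
\]
By Lemma \ref{radical}, $r_i\ge\mu^+(J)$ for all $i$.

Choose $t_0$ so that $t_0$ and all the numbers $t_i=r_it_{i-1}$ are sufficiently divisible positive integers. Then $t_{i+1}=et_i-at_{i-1}$ for $1\le i<n$. Let $\mathcal G_i\subseteq V^{t_i\times t_{i-1}}$ be the set of matrices $d$ with independent rows such that $L(d)$ is surjective and $U(d)$ is injective (if $i<n$) or surjective (if $i=n$). By Lemma \ref{general}, and since $r_i<e$, this set is open and non-empty.

Put $\mathcal D_1=\mathcal G_1$, and let $\mathcal D_{i+1}$ consist of the elements of $\mathcal G_{i+1}$ which are successors of elements of $\mathcal D_i$. By Lemma \ref{open} and induction, every $\mathcal D_i$ is open and non-empty. Any $d_n\in\mathcal D_n$ is the last term of a chain as required.
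\end{proof}

\subsection{Change of the field}

\begin{lemma}\label{field}
Let $\bar k$ be the algebraic closure of $k$. The same sets occur as vanishing sets of non-projective modules over $A$ and over $A\otimes\bar k$.
\end{lemma}

\begin{proof}
Extension of scalars changes neither the vanishing set of a module nor whether it is projective. Conversely, any $A\otimes\bar k$-module comes from a module $M$ over $A'=A\otimes k'$, with $k'$ finite over $k$. The algebra $A'$ is free over $A$, and $\Hom_A(A',A)\cong A'$ as $A'$-modules. So $\Ext^i_A(M,A)\cong\Ext^i_{A'}(M,A')$. Over either algebra, $M$ is free iff $\dim_kM=\dim_kA\cdot\dim_kM/JM$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

By Lemma \ref{field} we may assume that $k$ is algebraically closed. Note that a submodule $X\subseteq J^q$ with $JX=W^q$ is the image of a linear matrix $d$ with independent rows and $L(d)$ surjective: take as rows a basis of $X\cap V^q$. (Here $J^q$ denotes the direct sum of $q$ copies of $J$.)

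(a) Let $n\in Z(M)$ with $n\ge3$, and let $P_\bullet$ be a minimal projective resolution of $M$. Since $n-2\ge1$, we have $J^2P_{n-2}\subseteq\Omega^{n-1}M$. Since $\Ext^1(\Omega^{n-1}M,A)=0$, the module $S$ is not a direct summand of $\Omega^{n-1}M$. So $J\Omega^{n-1}M=J^2P_{n-2}$ by \eqref{bip}. Also $J\Omega^nM=J^2P_{n-1}$, by Lemma \ref{main}. Hence there is a chain $d',d$ with $M(d')\cong\Omega^{n-2}M$. By Proposition \ref{formula}, $U(d')$ is injective and $U(d)$ is surjective. By Lemma \ref{general}(a), the ratios $r',r$ of $d',d$ satisfy $0<r'\le\mu^-$ and $r\ge\mu^+$. Thus $\mu^++a/\mu^-\le r+a/r'=e$.

Conversely, apply Proposition \ref{chain} with $r=\mu^+$. Then $n\in Z(M(d_1))$ by Proposition \ref{formula}.

(b) Let $n,n+1\in Z(M)$ with $n\ge2$. Proposition \ref{cross} gives $a\le e-1$ and $r_n=\rho$. By Lemma \ref{main}, $\Omega^{n-1}M\cong M(d)$ for a chain consisting of one matrix $d$ of ratio $\rho$. The map $U(d)$ is surjective by Proposition \ref{formula}. So $\mu^+\le\rho$, and hence $\mu^-=\mu^+$.

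Conversely, let $\mu^-=\mu^+=\rho\le1$. Then $\mu^+\le1/\rho=e-a/\mu^-$. Proposition \ref{chain} provides a chain $d_1,\dots,d_{n+1}$ in which $d_{n+1}$ has ratio $1/\rho$. Then $d_n$ has ratio $\rho$. So $U(d_n)$ is an injective map between spaces of the same dimension, and is bijective. By Proposition \ref{formula}, both $n$ and $n+1$ lie in $Z(M(d_1))$. \qed

\section{Commutative algebras and the proof of Theorem \ref{T2}(b)}

\subsection{The algebras}

Let $2\le a\le e-1$. Let $w_1,\dots,w_e$ be vectors in $W=k^a$ such that any $a$ of them form a basis. For instance, take $w_i=(1,\lambda_i,\dots,\lambda_i^{a-1})$ with pairwise different $\lambda_i\in k$. Let $V$ have the basis $x_1,\dots,x_e$, and define the short local algebra $A(w)=k\oplus V\oplus W$ by
\[
x_i^2=w_i,\qquad x_ix_j=0\quad(i\ne j).
\]
It is commutative of Hilbert type $(e,a)$, and its socle is $W$. Any $a+1$ of the $w_i$ satisfy a linear relation which is unique up to a scalar and has no zero coefficient. Therefore an endomorphism of $W$ which has these $a+1$ vectors as eigenvectors is a scalar.

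\begin{lemma}\label{frame}
Let $b$ be a linear matrix over $A(w)$. Assume that each $x_i$ occurs in at most one entry of each row, and that at least $a+1$ different $x_i$ occur in each column. Then $L(b)$ and $U(b)$ are surjective.
\end{lemma}

\begin{proof}
Suppose that $x_i$ occurs in the entry $b_{sj}$. Take the row vector with $x_i$ in position $s$ and zeros elsewhere. Its product with $b$ has a non-zero multiple of $w_i$ in position $j$ and zeros elsewhere. So $L(b)$ is surjective.

Let $w_i^\perp\subseteq DW$ be the annihilator of $w_i$. Then $w_i^\perp\otimes x_i\subseteq U_0$. So the image of $U(b)$ contains $w_i^\perp\otimes w_i$ in position $j$, for at least $a+1$ indices $i$. Any linear form on $DW\otimes W$ is given by $\xi\otimes w\mapsto\xi(\phi w)$ for an endomorphism $\phi$ of $W$. It vanishes on $w_i^\perp\otimes w_i$ iff $\phi w_i\in kw_i$. If this holds for $a+1$ indices, the form is a multiple of $\varepsilon$. Hence these subspaces span $U_1$.
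\end{proof}

\subsection{An explicit $3$-torsionfree module}

Put $g=\gcd(e,a+1)$, $e'=e/g$ and $a'=(a+1)/g$. Divide $\{1,\dots,e\}$ into blocks $B_j$ of size $g$, indexed by $j\in\mathbb Z/e'$. The set $I_j=B_{j+1}\cup\dots\cup B_{j+a'}$ has $a+1$ elements. Choose a relation $\sum_{i\in I_j}\gamma_{ji}w_i=0$ with all $\gamma_{ji}\ne0$. Define $d\in V^{a'\times e'}$ and $c\in V^{e'\times a'}$ by
\[
d_{sj}=\sum_{i\in B_{j+s}}x_i,\qquad c_{js}=\sum_{i\in B_{j+s}}\gamma_{ji}x_i\qquad(1\le s\le a',\ j\in\mathbb Z/e').
\]

\begin{proposition}\label{explicit}
For $A=A(w)$ we have $\mu^-=\mu^+$. The module $M=M(d)$ is torsionless, and $1,2\in Z(M)$. The module $\Omega^2M=\im c$ is $3$-torsionfree and not projective, with dimension vector $(e',aa')$.
\end{proposition}

\begin{proof}
Lemma \ref{frame} applies to $c$, to $d$, and to their transposes $c^T,d^T$. Since $d$ has ratio $\rho$, we get $\mu^+\le\rho$, so $\mu^-=\mu^+$. Moreover $U(d)$ is bijective. By commutativity, $R(b)$ may be identified with $L(b^T)$. So $R(b)$ is surjective for each of the four matrices $b$, and this forces the rows of $b$ to be independent.

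The entries of $cd$ off the diagonal vanish because different blocks are disjoint. The diagonal entries vanish by the choice of the $\gamma_{ji}$. Since $\dim\Ker L(d)=ea'-ae'=e'$, the sequence $d,c$ is a chain. Proposition \ref{formula} gives $1,2\in Z(M)$, and also $\Ext^1(M(d^T),A)=0$. As $M(d^T)=\Tr M$, the last equality means that $M$ is torsionless. Hence $M\cong\Omega\mho M$ and $1,2,3\in Z(\mho M)$, so $\Omega^2M$ is $3$-torsionfree.
\end{proof}

By \cite[Propositions 6.1 and 6.3]{RZ}, the dimension vector of any indecomposable non-projective $3$-torsionfree module over a split algebra of this Hilbert type is a multiple of $(e',aa')$. So the example is as small as possible.

\subsection{Proof of Theorem \ref{T2}(b)}

Let $k$ be any field and $2\le a\le e-2$, so that $\rho<1$. Choose a separable polynomial $F\in k[T]$ of degree $e$; for finite $k$, take an irreducible one. Let $V$ be the vector space $k[T]/(F)$ and $W=k^a$. Define the product of $u,v\in V$ in $A=k\oplus V\oplus W$ to be
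\[
\bigl(\operatorname{tr}(uv),\operatorname{tr}(Tuv),\dots,\operatorname{tr}(T^{a-1}uv)\bigr),
\]
where the products and traces are formed in the $k$-algebra $k[T]/(F)$. Over $\bar k$, take the primitive idempotents of $\bar k[T]/(F)$ as the basis $x_1,\dots,x_e$. Then $A\otimes\bar k=A(w)$ with $w_i=(1,\lambda_i,\dots,\lambda_i^{a-1})$, where the $\lambda_i$ are the roots of $F$. So $A$ is commutative of Hilbert type $(e,a)$. By Lemma \ref{field} we may replace $A$ by $A(w)$ and $k$ by $\bar k$. We have $\mu^-=\mu^+=\rho$ by Proposition \ref{explicit}.

We first show that each of the sets $I=\emptyset$, $\{n\}$, $\{n,n+1\}$ with $n\ge2$ has the form $Z(M)\setminus\{1\}$. Recall that two elements of such a set differ by at most $1$.

For $I=\{n,n+1\}$, use Theorem \ref{T3}(b).

For $I=\{n\}$, apply Proposition \ref{chain} with $r=1$, and let $M=M(d_1)$. Then $n\in Z(M)$. We have $r_n=1>\rho$ and $r_{n-1}=a/(e-1)<\rho$. So Proposition \ref{cross} excludes $n+1$ and $n-1$ from $Z(M)\setminus\{1\}$.

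For $I=\emptyset$, take $M=S$. Here $r_1=e>\rho$, so $r_i>\rho$ for all $i$ by \eqref{lescot}, and Proposition \ref{cross} excludes all degrees $\ge2$.

Finally, given $I$, choose $M$ and $M'$ with $Z(M)\setminus\{1\}=I$ and $Z(M')\setminus\{1\}=\{i+1\mid i\in I\}$. By \eqref{toggle}, $Z(\mho\Omega M)=I\cup\{1\}$ and $Z(\Omega M')=I$. \qed

\begin{example}
The two conditions in Theorem \ref{T3} are different. Define $A(w)$ as above with $a=2$ and $e=5$, but with $w_1=w_2$, and $w_2,\dots,w_5$ pairwise independent. Then $U_0$ is the direct sum of the five lines $w_i^\perp\otimes x_i$. For $E\subseteq U_0$, the space $EV$ is spanned by the lines $w_i^\perp\otimes w_i$ for which the $i$-th projection of $E$ is non-zero. Any three different lines of this kind span the $3$-dimensional space $U_1$. It follows that $\mu^-=1/2$ and $\mu^+=2/3$. So (a) holds and (b) fails.
\end{example}

\section{The case $a=e-1$ and the proof of Theorem \ref{T2}(c)}

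We modify the algebras of \cite[Section 11]{RZ}. A parameter of infinite order is used in a similar way by Jorgensen and \c Sega \cite{JS}.

Let $a\ge2$, and let $\theta\in k$ have infinite multiplicative order. Let $V$ have the basis $x,y,z_1,\dots,z_{a-1}$, and $W$ the basis $w_0,\dots,w_{a-1}$. The non-zero products of basis elements of $V$ are
\[
yx=w_0,\qquad xy=-\theta^2w_0,\qquad xz_j=z_jx=z_jy=w_j,\qquad yz_j=\theta w_j .
\]
Consider the $1\times1$ matrices $d(\lambda)=x-\lambda y$. We have
\[
d(\theta^2\lambda)\,d(\lambda)=0,\qquad z_j\,d(\lambda)=(1-\lambda)w_j,\qquad d(\lambda)\,z_j=(1-\theta\lambda)w_j ,
\]
and multiplication by $d(\lambda)$ on either side maps $kx+ky$ onto $kw_0$. So $L(d(\lambda))$ is surjective iff $\lambda\ne1$, and then $d(\theta^2\lambda)$ is a successor of $d(\lambda)$. Similarly, $R(d(\lambda))$ is surjective iff $\lambda\ne\theta^{-1}$.

Fix $\lambda$, and put $d_i=d(\theta^{2i-2}\lambda)$ and $M_\lambda=M(d_1)$. If none of $d_1,\dots,d_i$ equals $d(1)$, these matrices form a chain. By Lemma \ref{ext}, we then have $i\in Z(M_\lambda)$ iff $R(d_i)$ is surjective and $\dim\Ker R(d_{i+1})=1$. This holds iff neither $d_i$ nor $d_{i+1}$ equals $d(\theta^{-1})$.

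Let $C(M)$ be the complement of $Z(M)$ in the positive integers. We find the following sets.
\begin{itemize}
\item For $\lambda=0$, the set $C(M_\lambda)$ is empty.
\item For $\lambda=\theta^{-1}$, we have $C(M_\lambda)=\{1\}$.
\item For $\lambda=\theta^{-2n-1}$ with $n\ge1$, we have $C(M_\lambda)=\{n,n+1\}$. For $n=1$, \eqref{toggle} gives $C(\mho\Omega M_\lambda)=\{2\}$.
\item For $\lambda=\theta^{2-2n}$ with $n\ge2$, we have $C(M_\lambda)=\{i\mid i\ge n\}$. Indeed, $d_1,\dots,d_{n-1}$ is a chain and $1,\dots,n-1\in Z(M_\lambda)$. The module $\Omega^nM_\lambda=kd(1)\oplus W$ has radical $kw_0$, so $r_n=a>1$. Hence $r_i>1$ for all $i\ge n$, and Proposition \ref{cross} excludes these degrees.
\end{itemize}
Let $Z$ be admissible with complement $C$. Every $i\in C$ with $i\ge3$ has a neighbour in $C$. So if $C$ is finite or cofinite, it is a finite union of sets from the list. Since $C(M\oplus M')=C(M)\cup C(M')$, the proof is complete. \qed

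\section{An exact complex}

Let $(P_i,d_i)$ be a minimal exact complex of projective modules over a split algebra which is not self-injective, and let $M_i=\im d_i$. Suppose that $\bdim M_i=(t,at)$ for all $i\le v$. If $J^2=\soc{}_AA$, then none of these modules has a simple direct summand, see \cite[Theorem 1.3 and Corollary 13.3]{RZ}. Question 9.4 of \cite{RZ} asks whether a simple direct summand can occur without the assumption on the socle. It can.

\begin{proposition}
Let $\theta\in k$ have infinite multiplicative order. There is a split algebra of Hilbert type $(4,3)$ with a minimal exact complex of projective modules such that $\bdim M_i=(5,15)$ for all $i\le1$, and $S$ is a direct summand of $M_1$.
\end{proposition}

\begin{proof}
Let $V$ and $W$ have the bases $x,y,z,s$ and $w_0,w_1,w_2$, with non-zero products
\[
yx=w_0,\qquad xy=-\theta w_0,\qquad xz=zx=w_1,\qquad sx=sy=z^2=w_2 .
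\]
Note that $Js=0$. Let $\eta_j$, $j\in\mathbb Z/5$, be the standard basis of the column space $k^5$. Define $5\times5$ matrices $B,T$ by $B\eta_j=\eta_{j+1}$ and $T\eta_j=\eta_0$. Then $T$ is idempotent, and $X=(1-T)B^{-2}$ has kernel $k\eta_2$. Put
\[
b_i=x-\theta^iTy+(-1)^iBz,\qquad d_i=b_i+B^2(1-\theta^{i-1}T)^{-1}s\quad(i\le0),\qquad d_1=Xb_1+s,
\]
where identity matrices are omitted. Each $d_i$ has independent rows, since the coefficient of $s$ is invertible. For $v=h_xx+h_yy+h_zz+h_ss$ with rows $h_x,h_y,h_z,h_s\in k^5$, we have
\[
vb_i=(\theta^{i+1}h_xT+h_y)\,w_0+((-1)^ih_xB+h_z)\,w_1+((-1)^ih_zB+h_s(1-\theta^iT))\,w_2 .
\]
For $i\le0$ we have $vd_i=vb_i$. The formula shows that $L(d_i)$ is surjective and $d_{i+1}d_i=0$. As $\dim\Ker L(d_i)=5$, the matrix $d_{i+1}$ is a successor of $d_i$.

We claim that $L(d_1)$ is surjective as well. Its image consists of the $vb_1$ for which $h_x,h_y,h_z,h_s$ annihilate $\eta_2$. A linear form which vanishes on this image is given by columns $p_0,p_1,p_2$ such that
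\[
p_0,\qquad(1-\theta T)p_2,\qquad p_1-Bp_2,\qquad\theta^2Tp_0-Bp_1
\]
lie in $k\eta_2$. The first three conditions give $p_0=\alpha\eta_2$, $p_2=\beta(\eta_2+\frac{\theta}{1-\theta}\eta_0)$ and $p_1=Bp_2+\gamma\eta_2$ with scalars $\alpha,\beta,\gamma$. The last one becomes $\theta^2\alpha\eta_0-\beta\eta_4-\gamma\eta_3\in k\eta_2$. So $\alpha=\beta=\gamma=0$, which proves the claim.

Thus $d_i,\dots,d_1$ is a chain for every $i\le1$, and all the images have dimension vector $(5,15)$. We complete the complex by a minimal projective resolution of $\Ker d_1$. Take a row $h\ne0$ with $hX=0$. Then $hd_1=hs$ lies in the socle of $M_1$ but not in its radical, so it generates a simple direct summand.
\end{proof}

\end{document}
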